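\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\SK}{\mathcal{S}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\hgt}[1]{\lVert #1\rVert}
\newcommand{\tok}[1]{\langle #1\rangle}
\newcommand{\dhe}{\operatorname{dh}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\POP}{\ensuremath{\mathrm{POP}^{*}}}
\newcommand{\POPPS}{\ensuremath{\mathrm{POP}^{*}_{\mathrm{PS}}}}
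\newcommand{\SPOP}{\ensuremath{\mathrm{sPOP}^{*}}}
\newcommand{\gaux}{>_{\mathrm{aux}}}
\newcommand{\gps}{>_{\mathrm{ps}}}

\title{Beyond Polynomial Path Orders:\\ The Exact Degree of Tiered Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avanzini and Moser proved that constructor rewrite systems compatible with the
polynomial path order \POP{} have polynomial innermost runtime complexity. We
weaken the hypothesis of this theorem and sharpen its conclusion.
We consider all \emph{tiered} systems. These separate normal from safe
arguments, but need not obey any termination order and may make several
recursive calls in one rule. The \emph{skeleton} of such a system records its
calls and the heights of its patterns. We show that the worst-case runtime of
the systems with a given skeleton is either $\Theta(n^d)$ for an integer $d$ or
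at least exponential. An algorithm decides which is the case and computes $d$.

All systems compatible with \POP, with or without parameter substitution, fall
on the polynomial side. For them we also determine the largest possible degree
in terms of arity, rank and nesting. On systems compatible with the small
polynomial path order, our degree never exceeds the known bound and can be
smaller.
\end{abstract}

\section{Introduction}

The runtime complexity of a term rewrite system (TRS for short) counts the
steps needed to evaluate a call $f(v_1,\dots,v_m)$, as a function of the size
of the data $v_1,\dots,v_m$. This count is polynomially related to time on a
Turing machine~\cite{AM10}, so a bound on it is a meaningful statement about
the program that the TRS represents. One would like to know whether the count
is polynomial and, if so, of which degree.

The \emph{polynomial path order} \POP{} of Avanzini and Moser~\cite{AM12,AM13}
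gives a sufficient condition. It combines the multiset path order with the
distinction between \emph{normal} and \emph{safe} arguments due to Bellantoni
and Cook~\cite{BC92}. Their main theorem states that in a compatible
constructor TRS, innermost derivations from a call are polynomially bounded in
the depth of its normal arguments. The same holds for the extension \POPPS{}
with parameter substitution. The degree that comes out of the proof is a large
overestimate, and \cite{AM12} leaves tighter bounds as future work.
Avanzini, Eguchi and Moser~\cite{AEM15} obtained a sharp bound by shrinking the
order. Their \emph{small polynomial path order} \SPOP{} yields $O(n^d)$, where
$d$ is the depth of recursion, but it gives up multiset comparison and
composition in normal positions.

\subsection{Motivation and Contributions}

We show that one can enlarge the class of systems and still obtain the best
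degree. In the following examples, normal arguments stand to the left of the
semicolon.

\begin{example}\label{ex:cube}
The rules
\begin{align*}
 +(0;y)&\to y & \times(0,y;)&\to 0 &
 \m{cube}(x;)&\to\times(\times(x,x;),x;)\\
 +(\ms(x);y)&\to \ms(+(x;y)) & \times(\ms(x),y;)&\to +(y;\times(x,y;))
\end{align*}
are compatible with \POP. They are not compatible with \SPOP, as the last rule
in the first line computes a normal argument. Our method gives the degree $3$.
\end{example}

\begin{example}\label{ex:lex}
Two nested loops can be written as
\[
 \m f(x,\ms(y),z;)\to \m f(x,y,z;)\qquad\qquad
 \m f(\ms(x),0,z;)\to \m f(x,z,z;)\,.
\]
No choice of safe positions makes these rules compatible with \POPPS. The first
rule forces position~2 to be normal. The second then forces position~3 to be
normal, and the duplication of $z$ prevents a multiset decrease. Our method
gives the degree $2$.
\end{example}

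\begin{example}\label{ex:bin}
The following system is used in~\cite{AM12} to explain why \POP{} forbids
multiple recursive calls ($\m p$ is a constructor):
\[
 \m{bin}(x,0;)\to\ms(0)\qquad \m{bin}(0,\ms(y);)\to 0\qquad
 \m{bin}(\ms(x),\ms(y);)\to \m p(\m{bin}(x,\ms(y);),\m{bin}(x,y;))\,.
\]
Add $\m{col}(x;)\to\m{bin}(x,\ms^c(0);)$ for a fixed $c$. Our method reports
that $\m{bin}$ is not polynomial and that $\m{col}$ has degree $c$.
\end{example}

The degree of an individual TRS cannot be computed, even for orthogonal systems
compatible with \POP{} (Proposition~\ref{p:undec}). An exact analysis must
therefore ignore something. We ignore the shape of patterns, keeping only the
heights of the normal ones, and call what remains the \emph{skeleton}. Our
results are as follows.

\begin{description}
\item[A complete criterion.]
We define \emph{tiered} skeletons by three conditions on the flow of data.
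They demand neither termination nor a single recursive call per rule. It is
decidable whether all TRSs with a given tiered skeleton have polynomial
runtime. If they do not, one of them needs at least exponential time
(Theorem~\ref{t:main}).

\item[The exact degree.]
In the polynomial case we compute an integer $d$ such that every TRS with the
skeleton has runtime $O(n^d)$ and one of them has runtime $\Theta(n^d)$
(Theorem~\ref{t:main}). No sound analysis that sees only the skeleton can
certify more systems or a lower degree.

\item[Tight bounds for polynomial path orders.]
Every system compatible with \POP{} or \POPPS{} has a tiered skeleton of finite
degree, and this degree is attained by a system compatible with \POPPS. With at
most $k$ normal arguments per symbol and nesting at most $h$, the largest degree
at rank $p$ is exactly $D_p$, where $D_0=k$ and $D_{p+1}=k+D_p^{\,h}$
(Theorem~\ref{t:closed}). For \SPOP{} our degree is at most the depth of
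recursion, and can be smaller (Corollary~\ref{c:spop}).
\end{description}

\subsection{Related Work}

The closest results are those on \POP{} and \SPOP{} just described. The order
\SPOP{} is tight in the sense that for each $d$ some system of recursion depth
$d$ needs $\Omega(n^d)$ steps~\cite{AEM15}. Our bound is tight for each
skeleton separately. Marion's light multiset path order~\cite{M03} admits
multiple recursive calls, but its polynomial bound relies on memoisation and
does not apply to derivation lengths.

The idea of studying a criterion through the nondeterministic program obtained
by forgetting constructors is due to Baillot, Dal Lago and Moyen~\cite{BDM06}.
They prove that a variant of the criterion based on quasi-interpretations
implies that this \emph{blind abstraction} is polynomial. Skeletons are a
coarser relative of it that also applies to trees. Abstracting terms to numbers
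and bounding the resulting recurrences is a standard technique, see for
instance~\cite{NFBFG17}. Our point is that for tiered systems the recurrences
can always be solved exactly, up to a constant factor.

Exact results are known for other abstract models. For size-change
systems~\cite{LJB01}, Colcombet, Daviaud and Zuleger~\cite{CDZ14} proved that
the longest run of a terminating system has length $\Theta(n^\alpha)$ for a
computable rational $\alpha$. Zuleger~\cite{Z15} showed that the exponent is an
integer for deterministic systems. Section~\ref{s:counter} proves a variant of
Zuleger's result, in which counters have different ranges and each transition
is counted separately. Its main device, an iterated subset construction that
isolates the persistent variables, goes back to Ben-Amram and Lee~\cite{BL09}
and to~\cite{Z15}. Size-change systems have no return values, no nested calls
and no branching recursion, all of which occur here.
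Ben-Amram and Hamilton~\cite{BH20} compute tight polynomial bounds for an
imperative language with bounded loops, and name explicit constants and
recursive procedures among the open extensions. Our systems have both features.
However, they are tiered and that language is not, so neither result contains
the other.

Polynomial interpretations~\cite{BCMT01} and amortised analysis~\cite{HAH11}
can use information that the skeleton discards. They handle systems that we do
not, but they come with no guarantee that the degree found is the best one.

\subsection{Outline}

Section~\ref{s:prelim} fixes notation. Section~\ref{s:tiered} defines tiered
skeletons and states the main theorem, which is proved in
Sections~\ref{s:interp}--\ref{s:solve}. Section~\ref{s:pop} applies it to
polynomial path orders, and Section~\ref{s:concl} concludes.

\section{Preliminaries}\label{s:prelim}

\subsection{Term Rewriting}

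We use standard notions of rewriting~\cite{BN98}. The signature is finite and
consists of \emph{defined symbols} and \emph{constructors}. We assume that the
latter include a constant $0$ and a unary symbol $\ms$. A \emph{value} is a term
without defined symbols. A term is \emph{basic} if its root is defined and its
arguments are values. All TRSs are finite \emph{constructor} TRSs, that is, their
left-hand sides are basic. All derivations are \emph{innermost}: the arguments
of a contracted redex are normal forms. We write $\dhe_\RS(t)$ for the supremum
of the lengths of derivations from $t$. The \emph{runtime complexity}
$\rc_\RS(n)$ is the maximum of $\dhe_\RS(t)$ over basic terms of size at most $n$.

The \emph{height} of a term is given by
$\hgt{c(t_1,\dots,t_m)}=1+\max_i\hgt{t_i}$ if $c$ is a constructor and $m\ge1$,
and $\hgt t=0$ for all other terms. In particular, a call that is stuck has
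height $0$. The \emph{depth} of an occurrence in a term is the number of symbols
strictly above it. Two values $u,u'$ are \emph{similar} if one arises from the
other by permuting arguments and replacing constructors by constructors of the
same arity. Then $\hgt{u\sigma}=\hgt{u'\sigma}$ for every substitution $\sigma$.
Functions are applied to tuples componentwise, and tuples are compared
componentwise.

A \emph{precedence} is a preorder $\succcurlyeq$ on the signature, with strict
part $\succ$ and equivalence $\sim$, in which all constructors are strictly below
all defined symbols. The \emph{rank} $\rk(f)$ of a defined symbol is the largest
$p$ for which there are defined symbols $f\succ f_1\succ\dots\succ f_p$.
A \emph{safe mapping} divides the argument positions of each symbol into
\emph{normal} and \emph{safe} ones. All positions of constructors are safe.

\subsection{Polynomial Path Orders}

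We recall the orders of~\cite{AM12,AM13}, which are used only in
Section~\ref{s:pop}. Write $s\approx t$ if $s$ and $t$ agree up to equivalent
symbols and permutations of arguments that respect the safe mapping. The weak
version of each order below is its union with $\approx$.
Let $s$ have root $f$. Then $s\gaux t$ if
\begin{enumerate}
\item some argument of $s$, which must be normal if $f$ is defined, is
      $\geq_{\mathrm{aux}}t$; or
\item $f$ is defined, $t=g(t_1,\dots,t_m)$, $f\succ g$, and $s\gaux t_j$ for all $j$.
\end{enumerate}
Call a term \emph{low} if all its function symbols are strictly below
$f$.\footnote{The side conditions in \cite{AM12} refer to the symbols below some
symbol of $s$. For basic $s$ this is the same set when constructors are at the
bottom of the precedence, as they are in the implementation described there.
Some such convention is needed, since otherwise $\ms\succ f\succ c$ would orient
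$f(\ms(x);)\to c(f(x;),f(x;))$.} The order \POPPS{} has $s\gps t$ if
\begin{enumerate}
\item some argument of $s$ is $\geq_{\mathrm{ps}}t$; or
\item $f$ is defined, the root of $t$ is strictly below $f$, $s\gaux t_j$ for all
      normal arguments $t_j$ of $t$, $s\gps t_j$ for all safe ones, and at most
      one safe argument is not low; or
\item $f$ is defined, the root of $t$ is equivalent to $f$, the normal arguments
      of $s$ are strictly greater than those of $t$ in the multiset extension,
      and every safe argument $t_j$ of $t$ is low and satisfies $s\gps t_j$.
\end{enumerate}
For \POP, the condition on safe arguments in clause~3 is replaced by a weak
multiset decrease. A TRS is \emph{compatible} with an order if every left-hand
side is greater than its right-hand side. Compatibility with \POP{} implies
compatibility with \POPPS.

\section{Tiered Rewrite Systems}\label{s:tiered}

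Fix a precedence and a safe mapping.

\begin{definition}
An \emph{anchoring} of a rule $f(p_1,\dots,p_k;q_1,\dots,q_m)\to r$ selects
pairwise disjoint occurrences of values in $r$, the \emph{atoms}, such that every
occurrence of a variable in $r$ lies in an atom. To each atom it assigns an
occurrence of a similar value in an argument of the left-hand side.

Replace an atom by the \emph{normal token} $\tok{i,j}$ if the assigned occurrence
lies in $p_i$ at depth $j$, and by the \emph{safe token} $\tok i$ if it lies in
$q_i$. Let $\rho$ be the result, and let $\gamma=(\hgt{p_1},\dots,\hgt{p_k})$.
The triple $(f,\gamma,\rho)$ is the \emph{scheme} of the rule, and $\gamma$ is its
\emph{guard}. The \emph{skeleton} of a TRS with anchored rules is the set of its
schemes, together with the signature, the precedence and the safe mapping.
\end{definition}

Note that $j\le\gamma_i$ for each token $\tok{i,j}$. For a left-linear rule one may
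simply take the variables as atoms, which determines the anchoring. For instance,
the recursive rule for $\times$ in Example~\ref{ex:cube} has the guard $(1,0)$ and
$\rho=+(\tok{2,0};\times(\tok{1,1},\tok{2,0};))$.

A \emph{call} of the scheme $(f,\gamma,\rho)$ is an occurrence of a subterm
$g(\vec t;\vec t\,')$ of $\rho$ with $g$ defined. It is \emph{recursive} if $g\sim f$.

\begin{definition}
A skeleton is \emph{tiered} if each of its schemes $(f,\gamma,\rho)$ satisfies the
following conditions.
\begin{itemize}
\item[(T1)] The root $g$ of every call satisfies $f\succcurlyeq g$.
\item[(T2)] Normal arguments of calls contain no safe tokens and no recursive calls.
\item[(T3)] A normal argument $t$ of a recursive call contains no calls, and every
      token $\tok{i,j}$ in $t$ occurs at depth at most $j$.
\end{itemize}
\end{definition}

Condition (T3) prevents normal arguments from growing without bound during a
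recursion. It does not ask them to decrease. They may be duplicated, permuted,
rebuilt from other constructors or set to constants. Recursive calls may occur in
any number, and may be nested through safe positions.
Examples~\ref{ex:cube}--\ref{ex:bin} are all tiered.

Every skeleton has a worst instance, which we now describe. A \emph{spine} of
length $0$ is a variable. A spine of length $j+1$ is a term
$c(z_1,\dots,p,\dots,z_m)$, where $c$ is a constructor, $p$ is a spine of length
$j$, and the other arguments are fresh distinct variables. Its \emph{tail} at depth
$0$ is the spine itself, and its tail at depth $i+1$ is the tail of $p$ at depth $i$.

\begin{definition}
For a skeleton $\SK$, the TRS $\RS_\SK$ contains the following rules, up to renaming
of variables. For each scheme $(f,\gamma,\rho)$ and all variable-disjoint spines
$p_1,\dots,p_k$ of lengths $\gamma_1,\dots,\gamma_k$, it has the rule
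$f(p_1,\dots,p_k;y_1,\dots,y_m)\to r$. Here the $y_i$ are fresh distinct variables,
and $r$ arises from $\rho$ by replacing $\tok{i,j}$ with the tail of $p_i$ at depth
$j$, and $\tok i$ with $y_i$.
\end{definition}

The TRS $\RS_\SK$ is finite and left-linear. With the evident anchoring, its
skeleton is $\SK$. We can now state the main theorem.

\begin{theorem}\label{t:main}
There is an algorithm that, given a tiered skeleton $\SK$ and a defined symbol $f$,
computes a \emph{degree} $d=\deg_\SK(f)\in\N\cup\{\infty\}$ with the following
properties. Let $t_n=f(\ms^n(0),\dots,\ms^n(0);0,\dots,0)$.
\begin{enumerate}
\item If $d<\infty$, there is a constant $C$ such that
      $\dhe_\RS(f(\vec u;\vec v))\le Cn^d$ for every TRS $\RS$ with skeleton $\SK$,
      every $n\ge1$, and all normal forms $\vec u,\vec v$ such that the $u_i$ have
      height at most $n$.
\item If $1\le d<\infty$, then $\dhe_{\RS_\SK}(t_n)=\Theta(n^d)$.
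\item If $d=\infty$, there is an $\varepsilon>0$ such that
      $\dhe_{\RS_\SK}(t_n)\ge2^{\varepsilon n}$ for all large $n$. The left-hand
      side may be infinite.
\end{enumerate}
\end{theorem}

Let $\deg(\SK)=\max_f\deg_\SK(f)$. Height is bounded by size, and $t_n$ has size
$O(n)$. Hence, for every $d\in\N$,
\[
 \deg(\SK)\le d\quad\iff\quad
 \rc_\RS(n)=O(n^d)\text{ for every TRS $\RS$ with skeleton $\SK$.}
\]
A given TRS has only finitely many precedences, safe mappings and anchorings. So
the least degree among its tiered skeletons is computable as well.

\paragraph{Proof Outline.}
In Section~\ref{s:interp} we attach to $\SK$ numerical functions that bound the
length of derivations and the height of results. The bounds hold in every TRS with
skeleton $\SK$, and $\RS_\SK$ meets them up to a constant factor. The functions are
defined by monotone recurrences whose arguments are copied, decremented or set to
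constants. In Section~\ref{s:counter} we determine how often one step can occur in
a chain of such operations. In Section~\ref{s:solve} we use this to solve the
recurrences, from lower to higher rank. Since a normal argument may be the result
of an earlier call, we must allow each argument its own order of growth.

\section{Height Interpretations}\label{s:interp}

Let $\Ninf=\N\cup\{\infty\}$, with $\infty-\delta=\infty$. Weights range over
$\Ninf\cup\{-\infty\}$. A sum with a summand $-\infty$ equals $-\infty$, and
$\sup\emptyset=-\infty$.

\begin{definition}
A \emph{descent system} consists of finitely many unknowns $F$, each with an arity
$k$, and finitely many \emph{clauses}
\[
 F(a)\;\sqsupseteq\;W(a)+\sum_{i=1}^{m}F_i(\theta_i(a))\qquad\text{for }a\ge\gamma .
\]
Here $m\ge0$, $a$ ranges over $\Ninf^k$, $\gamma\in\N^k$, and $W$ is a monotone
weight function. Each component of each $\theta_i$ is a constant from $\N$ or a map
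$a\mapsto a_j-\delta$ with $0\le\delta\le\gamma_j$.

An \emph{unfolding} of $F$ at $a$ is a finite tree. Its root carries a clause for $F$
with $a\ge\gamma$ and has weight $W(a)$. Its $i$-th subtree is an unfolding of $F_i$
at $\theta_i(a)$. The weight of the tree is the sum of the weights of its nodes, and
a node with children is \emph{inner}. We define $F(a)$ as the supremum of the weights
of all unfoldings of $F$ at $a$.
\end{definition}

It is immediate that $F$ is monotone, and that $F(a)$ is the maximum of the
right-hand sides of those clauses for $F$ whose guard holds at $a$.

Fix a tiered skeleton $\SK$. For each defined symbol $f$ with $k$ normal and $m$ safe
positions, we define $k$-ary functions $T_f$ and $H_f^0,\dots,H_f^m$. The function
$T_f$ measures time. For $j\ge1$, the function $H_f^j$ measures how much height can be
put on top of the $j$-th safe argument. The height of the result is measured by
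\begin{equation}\label{e:H}
 H_f(a;b)=\max_{0\le j\le m}\bigl(b_j+H_f^j(a)\bigr),\qquad\text{where }b_0=0 .
\end{equation}
For a scheme $(f,\gamma,\rho)$ and $a\ge\gamma$, a subterm $t$ of $\rho$ receives the
interpretation $[t]=[t](a;b)$ given by
\begin{gather*}
 [\tok{i,j}]=a_i-j,\qquad [\tok i]=b_i,\qquad
 [g(\vec t;\vec t\,')]=H_g([\vec t\,];[\vec t\,'])\quad\text{($g$ defined)},\\
 [c]=0,\qquad [c(t_1,\dots,t_l)]=1+\max_i[t_i]\quad\text{($c$ a constructor, $l\ge 1$)}.
\end{gather*}

The definition proceeds by induction on the rank, with one descent system for each
equivalence class of defined symbols. By (T1) and (T2), if $t$ is a normal argument
of a call, then $[t]$ depends only on $a$ and on symbols of lower rank. It is
therefore already defined. If the call is recursive, then by (T3) $[t]$ is the
maximum of finitely many functions, one for each leaf of $t$. Each of them is constant
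or of the form $a_i-\delta$ with $0\le\delta\le\gamma_i$. Choosing one such function
for each normal argument yields a map $\theta$, which we call a \emph{resolution} of
the call $g(\vec t;\vec t\,')$. For every monotone $F$ we have
\begin{equation}\label{e:res}
 F([\vec t\,](a))=\max_\theta F(\theta(a)).
\end{equation}

\emph{Clauses for time.} We take $T_f(a)\sqsupseteq0$. For each scheme
$(f,\gamma,\rho)$ and each choice of resolutions for its recursive calls, we also take
\[
 T_f(a)\sqsupseteq1+\sum_{\text{non-recursive calls}}T_g([\vec t\,](a))
   +\sum_{\text{recursive calls}}T_g(\theta(a))\qquad\text{for }a\ge\gamma .
\]

\emph{Clauses for height.} A \emph{route} in $\rho$ starts at the root, moves down
through safe positions only, and stops at a token, a constructor constant or a call.
Its \emph{source} is $i$ if it stops at $\tok i$, and $0$ otherwise. Its \emph{gain} is
the sum of
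\begin{itemize}
\item $1$ for each constructor from which it moves down;
\item $H_g^j([\vec t\,])$ for each call $g(\vec t;\vec t\,')$ that it leaves through
      the $j$-th safe position;
\item $a_i-j$ if it stops at $\tok{i,j}$, and $H_g^0([\vec t\,])$ if it stops at a call
      $g(\vec t;\vec t\,')$.
\end{itemize}
We take the clause $H_f^0(a)\sqsupseteq0$. For each scheme $(f,\gamma,\rho)$, each route
with source $j$, and each choice of resolutions, we take a clause for $H_f^j$ with guard
$\gamma$. Its right-hand side is the gain, with $[\vec t\,]$ replaced by $\theta(a)$ in the
recursive calls. In both kinds of clauses, the summands that do not stem from recursive
calls form the weight $W$.

\begin{lemma}\label{l:eq}
With $(f,\gamma,\rho)$ ranging over the schemes for $f$ such that $a\ge\gamma$, we have
\begin{align}
 T_f(a)&=\max\Bigl(\{0\}\cup\Bigl\{1+\textstyle\sum_{\text{calls }g(\vec t;\vec t\,')\text{ in }\rho}
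          T_g([\vec t\,](a))\Bigr\}\Bigr),\label{e:time}\\
 H_f(a;b)&=\max\bigl(\{0\}\cup\{[\rho](a;b)\}\bigr).\label{e:height}
\end{align}
Moreover, every unfolding of $T_f$ or $H_f^j$ at $a$ has at most $T_f(a)$ inner nodes.
\end{lemma}
\begin{proof}
Equation~\eqref{e:time} follows from~\eqref{e:res}. By~\eqref{e:H} and structural
induction, $[\rho](a;b)$ is the maximum of $b_{\text{source}}+\text{gain}$ over all routes
in $\rho$. Together with~\eqref{e:res} this gives~\eqref{e:height}.
For the last claim, an inner node at $a$ uses a scheme whose guard holds at $a$. Its
children belong to distinct recursive calls of that scheme, and their arguments satisfy
$\theta(a)\le[\vec t\,](a)$. The claim follows from~\eqref{e:time} by induction on the
unfolding.
\end{proof}

\begin{lemma}\label{l:sound}
Let $\RS$ have skeleton $\SK$, and let $\vec u,\vec v$ be normal forms with heights $a,b$.
Every derivation from $f(\vec u;\vec v)$ has length at most $T_f(a)$. If it ends in a normal
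form $w$, then $\hgt w\le H_f(a;b)$.
\end{lemma}
\begin{proof}
We use induction on the length $\ell$. For $\ell=0$ the final term has height $0$.
Otherwise the first step is a root step $l\sigma\to r\sigma$. Let $(f,\gamma,\rho)$ be the
scheme of the rule. As $\hgt{p_i\sigma}\ge\hgt{p_i}$, we have $a\ge\gamma$.
For a subterm $t$ of $\rho$, let $t^\circ$ be the corresponding subterm of $r\sigma$. We show
by induction on $t$ that a derivation from $t^\circ$ of length less than $\ell$ has length at
most $\sum T_g([\vec t\,])$, summed over the calls in $t$, and that a normal form in which it
ends has height at most $[t]$.

If $t$ is a token, then $t^\circ$ is a normal form. It has the same height as a subterm of
$u_i$ at depth $j$, below constructors only, or as a subterm of $v_i$ below constructors only.
So $\hgt{t^\circ}\le[t]$. If the root of $t$ is a constructor, all steps take place in the
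arguments, and the inner induction hypothesis applies to them.
Let $t=g(\vec t;\vec t\,')$ be a call. The steps before the first root step take place in the
arguments and are again covered by the inner hypothesis. If there is no root step, the final
term has height $0$. If there is one, it is applied to $g(\vec w;\vec w\,')$, where
$\vec w,\vec w\,'$ are normal forms of heights at most $[\vec t\,],[\vec t\,']$. The outer
hypothesis and monotonicity then bound the rest of the derivation and its result.

Taking $t=\rho$ and applying Lemma~\ref{l:eq} finishes the proof.
\end{proof}

\begin{lemma}\label{l:real}
Let $K\ge1$ bound the number of calls in a scheme of $\SK$. Let $\vec u,\vec v$ be normal forms
of $\RS_\SK$ with heights $a,b$, and let $t=f(\vec u;\vec v)$ satisfy
$\dhe_{\RS_\SK}(t)<\infty$. Then
\begin{enumerate}
\item $t$ has a normal form of height at least $H_f(a;b)$; and
\item $K^{\rk(f)}\cdot\dhe_{\RS_\SK}(t)\ge T_f(a)$.
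\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\dhe(t)$. If no guard of a scheme for $f$ holds at $a$, then
$H_f(a;b)=T_f(a)=0$ and both claims are trivial. Otherwise consider a scheme $(f,\gamma,\rho)$
with $a\ge\gamma$. Match each $u_i$ with a spine of length $\gamma_i$ that follows a branch
realising the height of $u_i$. This rewrites $t$ to an instance of $\rho$ in which each token is
replaced by a normal form whose height is the interpretation of that token. We evaluate the
calls of this instance from the inside out. Once its arguments are normal, each call has smaller
derivation height than $t$, so the induction hypothesis applies to it.

For~(1), choose a scheme that attains the maximum in~\eqref{e:height}, and evaluate each call
as in~(1). By monotonicity the result has height at least $[\rho](a;b)$.

For~(2), choose a scheme that attains the maximum in~\eqref{e:time}. Mark all its recursive
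calls. If it has non-recursive calls, also mark one whose summand $\tau$ in~\eqref{e:time} is
largest. Otherwise let $\tau=0$. Evaluate the marked calls by longest derivations, and all other
calls as in~(1). By (T2) and (T3), no marked call lies in a normal argument of a marked call.
So the normal arguments $\vec t$ of each marked call are evaluated to heights at least
$[\vec t\,](a)$. A non-recursive call has rank below $\rk(f)$. The induction hypothesis therefore
gives
\[
 K^{\rk(f)}\dhe(t)\;\ge\;1+\sum_{\text{recursive calls}}T_g([\vec t\,](a))+K\tau\;\ge\;T_f(a).
 \qedhere
\]
\end{proof}

\section{Counter Graphs}\label{s:counter}

In this section we study single branches of unfoldings. We start from counters whose initial
values are powers of $n$, and ask how often an edge can be taken before some counter is exhausted.

\begin{definition}
A \emph{counter graph} $G$ is a finite directed multigraph. Each state $q$ has a finite set $X_q$ of
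\emph{counters}, and each of them has a \emph{grade} $\gr(x)\in\N$. Each edge $e\colon q\to q'$ has
maps $\pi_e\colon X_{q'}\to X_q$ and $\delta_e\colon X_{q'}\to\N$, where $\delta_e(x)=0$ if $\gr(x)=0$.
The graph is \emph{uniform} if all grades are positive and all maps $\pi_e$ preserve grades.
\end{definition}

The edge $e$ stands for the assignments $x:=\pi_e(x)-\delta_e(x)$. For a path $w=e_1\cdots e_m$, put
$\pi_w=\pi_{e_1}\circ\dots\circ\pi_{e_m}$. A \emph{thread} of $w$ is a sequence $x_i,\dots,x_j$ of
counters at consecutive states of $w$ such that $x_{t-1}=\pi_{e_t}(x_t)$ for $i<t\le j$. For $n\ge1$ its
\emph{$n$-cost} is
\[
 \sum_{i<t\le j}\delta_{e_t}(x_t)\,n^{-\gr(x_t)} .
\]
The \emph{load} $\lambda_n(w)$ is the largest $n$-cost of a thread of $w$, or $0$ if there is none. The
path is \emph{$n$-admissible} if $\lambda_n(w)\le1$. In a uniform graph, this says that no counter
becomes negative when each counter $x$ of the first state starts at $n^{\gr(x)}$.

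The load does not increase when we pass to a factor of $w$ or to a larger $n$. If $\Delta$ bounds all
decrements and $C\ge1$ is an integer, then
\begin{equation}\label{e:load}
 \lambda_n(vw)\le\lambda_n(v)+\lambda_n(w),\qquad
 \lambda_n(w)\le\Delta|w|/n,\qquad
 \lambda_{Cn}(w)\le\lambda_n(w)/C .
\end{equation}
For a set $E$ of edges, let $N_{G,E}(n)$ be the supremum of the number of occurrences of edges from $E$
in an $n$-admissible path. This function is monotone in $n$.

By a \emph{component} we mean a strongly connected component. Let $Z$ be a component that contains an
edge. Consider all sets $\pi_w(X_{q'})\subseteq X_q$, where $w$ is a path in $Z$ from some state $q$ to
some state $q'$. Let $c_Z$ be the least cardinality of such a set. Those of cardinality $c_Z$ are the
\emph{cores} at $q$.

\begin{lemma}\label{l:core}
\begin{enumerate}
\item If $e\colon q\to q'$ is an edge of $Z$ and $Y'$ is a core at $q'$, then $\pi_e$ maps $Y'$
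      bijectively onto a core at $q$. In particular, every state of $Z$ has a core.
\item If $Y$ is a core at $q$ and $q'\in Z$, then there is a path $v$ in $Z$ from $q$ to $q'$ with
      $\pi_v(X_{q'})=Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $Y'=\pi_w(X_{q''})$, then $\pi_e(Y')=\pi_{ew}(X_{q''})$, and this set has at least $c_Z$ elements.
(2) Write $Y=\pi_w(X_{q''})$, and let $v$ be $w$ followed by a path from $q''$ to $q'$. Then
$\pi_v(X_{q'})$ is a subset of $Y$ with at least $c_Z$ elements.
\end{proof}

The \emph{lifting} $\hat Z$ has the states $(q,Y)$, where $Y$ is a core at $q$. The counters of $(q,Y)$
are those of $q$, and the ones in $Y$ are its \emph{core counters}. For each edge $e\colon q\to q'$ of $Z$
and each core $Y'$ at $q'$, the lifting has a copy of $e$ from $(q,\pi_e(Y'))$ to $(q',Y')$. Every path in
$Z$ lifts to $\hat Z$, by choosing a core at its last state. Along a path in $\hat Z$, the core counters
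form $c_Z$ disjoint threads.

\begin{definition}
The \emph{derived graph} $\partial G$ is obtained from the disjoint union of all liftings $\hat Z$ in two
steps. First delete every edge that decrements a core counter of grade $1$. Then lower by one the grade of
every core counter of positive grade. For a set $E$ of edges of $G$, let $\partial E$ be the set of their
copies in $\partial G$.
\end{definition}

Thus $\partial G$ is again a counter graph. A decrement of a core counter costs $n$ times as much in
$\partial G$ as in $G$, and all other costs are unchanged. The next lemma shows that passing to
$\partial G$ removes exactly one factor $n$.

\begin{lemma}\label{l:step}
If no edge of $E$ lies on a cycle, then $N_{G,E}$ is bounded. Otherwise there is an integer $C$ such that
for all $n\ge1$
\[
 N_{G,E}(n)\le Cn\bigl(1+N_{\partial G,\partial E}(2n)\bigr)
 \qquad\text{and}\qquad
 N_{G,E}(Cn)\ge n\cdot\max\bigl\{1,N_{\partial G,\partial E}(n)\bigr\}.
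\]
\end{lemma}
\begin{proof}
A path consists of a bounded number of factors inside components and a bounded number of edges between
components. This proves the first claim.

For the upper bound it therefore suffices to consider an $n$-admissible path $w$ inside one component $Z$.
Lift it to $\hat Z$. The \emph{core cost} of a factor is the sum of the $n$-costs, in $G$, of its $c_Z$
threads of core counters. The core cost of $w$ is at most $c_Z$. Cut $w$ greedily as
$w_0e_1w_1\cdots e_mw_m$, so that each $w_i$ has core cost less than $1/n$ and each $w_{i-1}e_i$ has core
cost at least $1/n$. Then $m\le c_Zn$. A deleted edge has core cost at least $1/n$, so each $w_i$ is a path
of $\partial G$. There, a thread of $w_i$ costs at most $1$ at non-core counters and less than $1$ at core
counters. By~\eqref{e:load}, $w_i$ is $2n$-admissible in $\partial G$. So $w$ contains at most
$m+(m+1)N_{\partial G,\partial E}(2n)$ edges from $E$.

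For the lower bound, first repeat a fixed cycle through an edge of $E$ exactly $n$ times. The load is
bounded independently of $n$, so $N_{G,E}(Cn)\ge n$ for a suitable $C$.
Now let $w$ be an $n$-admissible path of $\partial G$ from $(q,Y)$ to $(q',Y')$, and view it as a path of $G$.
By Lemma~\ref{l:core}(2) there is a path $v$ from $q'$ to $q$ with $\pi_v(X_q)=Y'$. We may take its length to
be at most a constant $L$ that depends only on $G$. Consider the path $(wv)^n$, and follow one of its threads
backwards. Whenever the thread has crossed a whole copy of $v$, it is in $Y'$. It then crosses the preceding
copy of $w$ on core counters. So the last two copies of $wv$ that the thread meets contribute at most
$1+\Delta L$ each. Every earlier copy contributes at most $1/n$ in $w$ and at most $\Delta L/n$ in $v$. Hence
$\lambda_n((wv)^n)\le3(1+\Delta L)$. For $C\ge3(1+\Delta L)$ the path $(wv)^n$ is thus $Cn$-admissible, and it
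contains $n$ copies of $w$.
\end{proof}

\begin{theorem}\label{t:counter}
For a uniform counter graph $G$, one of the following holds, and it is decidable which.
\begin{enumerate}
\item For all large $n$ there are arbitrarily long $n$-admissible paths.
\item For every edge $e$ there is a computable $d(e)\in\N$ with $N_{G,\{e\}}(n)=\Theta(n^{d(e)})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\kappa=\max_q\sum_{x\in X_q}\gr(x)$, and compute $G,\partial G,\dots,\partial^\kappa G$.

Suppose that $\partial^\kappa G$ has a cycle. Then so do all the earlier graphs. Applying Lemma~\ref{l:step}
$\kappa+1$ times to the set of all edges, we obtain $n$-admissible paths in $G$ of length
$\Omega(n^{\kappa+1})$. Execute such a path, starting each counter $x$ at $n^{\gr(x)}$. Every counter $x$ that
is met has a value between $0$ and $n^{\gr(x)}$. So there are only $O(n^\kappa)$ possible pairs of a state and a
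valuation. For large $n$ one of them repeats, and the factor in between can be iterated at will. This is case~(1).

Otherwise let $d(e)\le\kappa$ be the least $i$ such that no edge of $\partial^i\{e\}$ lies on a cycle of
$\partial^iG$. Applying Lemma~\ref{l:step} $d(e)$ times gives $N_{G,\{e\}}(n)=\Theta(n^{d(e)})$. For the lower
bound when $d(e)=0$, note that $e$ itself is $n$-admissible for large $n$.
\end{proof}

\begin{example}
Example~\ref{ex:lex} gives a graph with one state, three counters $x,y,z$ of grade $1$, and two loops. The loop
$e_1$ performs $y:=y-1$. The loop $e_2$ performs $x:=x-1$ and $y:=z$. The only core is $\{x,z\}$, so $e_2$ is
deleted in $\partial G$. In $\partial G$ the only core is $\{x,y,z\}$, so $e_1$ is deleted in $\partial^2G$.
Hence $d(e_2)=1$ and $d(e_1)=2$.
\end{example}

\section{Computing the Degree}\label{s:solve}

Let $\varphi(n)$ be a weight that is defined for all large $n$. For $c\in\N\cup\{-\infty\}$, we say that $\varphi$
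has \emph{magnitude} $c$ if $\varphi(n)=c$ for all large $n$. For an integer $d\ge1$, it has magnitude $\m n^d$ if
$\varphi(n)=\Theta(n^d)$. We call $\varphi$ \emph{explosive} if there is an $\varepsilon>0$ with
$\varphi(n)\ge2^{\varepsilon n}$ for all large $n$. The magnitude of a sum or a maximum is computable from the
magnitudes of its operands.

A \emph{profile} $A$ is a tuple of magnitudes other than $-\infty$. Its components $\m n^d$ are \emph{growing},
and $A(n)$ is the tuple obtained by substituting $n$ for $\m n$. Constants are kept exactly because they can affect
the degree, as Example~\ref{ex:bin} shows.

\begin{lemma}\label{l:robust}
Let $F$ be monotone, and let the components of $a(n)$ have the magnitudes $A$. If $F(A(n))$ has a magnitude, then
$F(a(n))$ has the same one. If $F(A(n))$ is explosive, then so is $F(a(n))$.
\end{lemma}
\begin{proof}
For some integer $C$ and all large $n$ we have $A(\lfloor n/C\rfloor)\le a(n)\le A(Cn)$.
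\end{proof}

Fix a descent system. An \emph{item} is a pair $(F,A)$ of an unknown and a profile for its arguments. A clause for
$F$ is \emph{enabled} at this item if its guard holds at $A(n)$ for large $n$. In that case let $\theta_i(A)$ be the
profile of $\theta_i(A(n))$, and call the items $(F_i,\theta_i(A))$ \emph{successors} of $(F,A)$. Passing to a
successor creates no new exponents. It also creates no constants larger than those in $A$ and in the clauses. So
only finitely many items are reachable from a given one, and they can be listed.

\begin{proposition}\label{p:solve}
Let $v_0=(F,A)$ be an item. Suppose that we are given the magnitude of $W(B(n))$ for every reachable item $(F',B)$ and
the weight $W$ of every clause enabled there. Then we can either compute the magnitude of $F(A(n))$, or establish that
the supremum of the number of inner nodes in an unfolding of $F$ at $A(n)$ is explosive.
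\end{proposition}
\begin{proof}
\emph{A grammar.}
Take a reachable item $v=(F',B)$ and a clause enabled at $v$ whose weight does not have magnitude $-\infty$. They give a
\emph{production} $P$ with head $v$, with the successors $v_1,\dots,v_m$ as children, and with weight $W_P(n)=W(B(n))$.
A \emph{parse tree} is a finite tree built from productions. Remove the items that are not the root of any parse tree,
together with the productions that mention them. Then remove what is no longer reachable from $v_0$.

The remaining items are the states of a uniform counter graph $G$. The counters of an item are its growing components,
and $\m n^d$ has grade $d$. There is an edge from the head of each production to each of its children, with $\pi$ and
$\delta$ read off from $\theta_i$. Call a parse tree $n$-admissible if all its branches are. Let $V_v(n)$ be the supremum
of the weights, evaluated at $n$, of the $n$-admissible parse trees with root $v$. For large $n$ all $W_P(n)$ lie in $\N$,
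and $V_v$ is non-negative and monotone.

Consider an unfolding of $F$ at $A(n)$ whose weight is not $-\infty$. Label its nodes with items, starting from $v_0$. At a
node with profile $B$, the arguments agree with $B$ on the constant components and lie between $0$ and $B(n)$ on the others.
So the unfolding yields an $n$-admissible parse tree of at least the same weight. In particular, if $v_0$ has been removed,
the magnitude is $-\infty$ and we are done.
Conversely, execute an $n$-admissible parse tree with root $v_0$ from $A(2n)$. Every counter of grade $d$ stays at least
$(2n)^d-n^d\ge n^d$. For large $n$ all guards therefore hold, and we obtain an unfolding of the same shape and at least the
same weight. Thus, for large $n$,
\[
 F(A(n))\le V_{v_0}(n)\le F(A(2n)),
\]
and it suffices to study parse trees.

We shall often \emph{complete} a partial parse tree. This means that we attach fixed parse trees to its open leaves, and put
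a fixed context on top to obtain the desired root. Completion adds $O(1)$ edges to each branch, and hence $O(1/n)$ to its load.

\smallskip\noindent
\emph{Case 1: some production has two children in the component of its head $v$.}
Then there is a partial parse tree with root $v$ and two open leaves labelled $v$. Stack copies of it in $j$ layers and
complete the result. The tree has at least $2^j-1$ inner nodes, and its branches have length $O(j)$. By~\eqref{e:load} it is
$n$-admissible for $j=\lfloor\varepsilon n\rfloor$, if $\varepsilon>0$ is small enough and $n$ is large. So the number of inner
nodes is explosive.

\smallskip\noindent
\emph{Case 2: $G$ satisfies Theorem~\ref{t:counter}(1).}
For large $n$, completing arbitrarily long $n$-admissible paths gives $2n$-admissible parse trees with arbitrarily many inner
nodes. Again their number is explosive.

\smallskip\noindent
\emph{Case 3: neither of the above.}
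We show that each $V_v$ is either eventually $0$ or $\Theta(n^d)$ for some $d\in\N$, and that this information is computable.
We treat the components of $G$ from the bottom up. Let $P$ be a production with head in the component $Z$. It has at most one
child in $Z$. If it has one, let $e$ be the edge to that child and put $d(P)=d(e)$. Otherwise put $d(P)=0$. Let
\[
 U_P(n)=W_P(n)+\sum_{u\text{ a child of }P,\ u\notin Z}V_u(n).
\]
By induction, the order of growth of $U_P$ is known. We claim that for every $v\in Z$,
\begin{equation}\label{e:V}
 V_v(n)=\Theta\bigl(\max\nolimits_P\;n^{d(P)}\,U_P(n)\bigr),
\end{equation}
where $P$ ranges over the productions with head in $Z$, and $\Theta(0)$ means eventually $0$.

In an $n$-admissible parse tree with root $v$, the nodes labelled in $Z$ form a single path. By Theorem~\ref{t:counter}(2), $P$
occurs $O(n^{d(P)})$ times on this path. The subtrees that hang off it are $n$-admissible. This gives the upper bound.

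For the lower bound fix $P$. If $P$ has a child in $Z$, take an $n$-admissible path with $\Omega(n^{d(P)})$ occurrences of $e$.
We may assume that it begins and ends with $e$, so that it lies in $Z$, and we view it as a partial parse tree. If $P$ has no
child in $Z$, take a single node carrying $P$. At every occurrence of $P$, attach to each child $u\notin Z$ an $n$-admissible
parse tree of weight $V_u(n)$. Complete the result to a parse tree with root $v$. Each branch has $n$-load at most $2+O(1/n)$, so
the tree is $3n$-admissible for large $n$. Hence $V_v(3n)=\Omega(n^{d(P)}U_P(n))$, and \eqref{e:V} follows.

It remains to find the exact limit of $V_{v_0}$ when this function is bounded. Every production occurs in some parse tree with
root $v_0$, and every parse tree is $n$-admissible for large $n$. So all weights $W_P$ have constant magnitude, and the limit is
the largest weight of a parse tree under these constants. If two nodes on a branch have the same label, the context between them
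has weight $0$, since otherwise repeating it would give unbounded weights. Such a context can be cut out. So it suffices to inspect
the finitely many parse trees in which no label repeats on a branch.
\end{proof}

\begin{theorem}\label{t:profile}
Given a tiered skeleton, a defined symbol $f$ and a profile $A$ for its normal arguments, we can either establish that $T_f(A(n))$
is explosive, or compute the magnitudes of $T_f(A(n))$ and of all $H_f^j(A(n))$.
\end{theorem}
\begin{proof}
We use induction on $\rk(f)$. List the items $(T_{f'},B)$ that are reachable from $(T_f,A)$. For each of them, and each scheme for
$f'$ whose guard holds at $B(n)$ for large $n$, process the non-recursive calls $g(\vec t;\vec t\,')$ from the inside out.

By (T2), the terms $\vec t$ contain no safe tokens, and all calls in them are non-recursive and have already been processed. Using
\eqref{e:H} and Lemma~\ref{l:robust}, we can therefore compute the profile $B'$ of $[\vec t\,](B(n))$. Apply the induction hypothesis
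to $g$ and $B'$.

Suppose that $T_g(B'(n))$ is explosive. Then so is $T_{f'}(B(n))$, by Lemma~\ref{l:robust} and~\eqref{e:time}. For large $n$, a fixed
chain of clauses leads from $T_f$ at $A(n)$ to $T_{f'}$ at a tuple with profile $B$. So $T_f(A(n))$ is explosive too, and we stop.

If this never happens, Lemma~\ref{l:robust} gives the magnitudes of $T_g([\vec t\,](B(n)))$ and $H_g^j([\vec t\,](B(n)))$ for all these
calls. The clauses for height use the same guards and resolutions as the clauses for time. So an item $(H_{f'}^{j'},B)$ is reachable from
$(H_f^j,A)$ only if $(T_{f'},B)$ is on our list. We thus know all the magnitudes needed to apply Proposition~\ref{p:solve} to $(T_f,A)$ and
to each $(H_f^j,A)$. If every application returns a magnitude, we are done. If one of them reports an explosive number of inner nodes, then
$T_f(A(n))$ is explosive by the last claim of Lemma~\ref{l:eq}.
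\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:profile} to $A=(\m n^1,\dots,\m n^1)$. Let $\deg_\SK(f)$ be $\infty$ if $T_f(A(n))$ is explosive, $d$ if it has
magnitude $\m n^d$, and $0$ if it has constant magnitude. Claim~(1) follows from Lemma~\ref{l:sound} and the monotonicity of $T_f$. By
Lemmas~\ref{l:sound} and~\ref{l:real},
\[
 K^{-\rk(f)}\,T_f(A(n))\le\dhe_{\RS_\SK}(t_n)\le T_f(A(n)),
\]
where the first inequality is trivial if the middle term is infinite. This gives (2) and~(3).
\end{proof}

\section{Tight Bounds for Polynomial Path Orders}\label{s:pop}

We first check that Theorem~\ref{t:main} covers the polynomial path orders.

\begin{lemma}\label{l:pop}
A TRS compatible with \POPPS{} has a tiered skeleton $\SK$, over the same precedence and safe mapping, with the following properties.
\begin{enumerate}
\item Each scheme has at most one recursive call. Its normal arguments $\vec t$ are tokens, and $[\vec t\,](a)$ is smaller than $a$ in
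      the multiset order for every finite $a\ge\gamma$.
\item The TRS $\RS_\SK$ is compatible with \POPPS.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u$ is a value, then $u\gps t$ and $u\gaux t$ both mean that $t$ is equivalent, and hence similar, to a proper subterm of $u$. For each
rule $l\to r$, fix a proof of $l\gps r$. Take as atoms those subterms of $r$ that this proof compares with an argument of $l$. Such a
comparison is made either by clause~1 of one of the two orders, or in the multiset comparison of clause~3. Anchor each atom at the subterm
of $l$ that the comparison uses. The other clauses do not apply to variables, so every variable of $r$ lies in an atom.

Clauses 2 and~3 give (T1). Normal arguments of non-recursive calls are compared by $\gaux$. So they are low, and their atoms are anchored in
normal arguments. Normal arguments of recursive calls are themselves atoms anchored in normal arguments. This gives (T2) and (T3). The
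conditions on low arguments in clauses 2 and~3 allow at most one recursive call.

The multiset comparison matches some normal arguments of the recursive call one-to-one with equivalent arguments $p_i$ of $l$. These become
tokens $\tok{i,0}$. At least one $p_i$ is unmatched, and each remaining normal argument becomes a token $\tok{i,j}$ with $p_i$ unmatched and
$j\ge1$. This proves~(1). In a rule of $\RS_\SK$, the token $\tok{i,0}$ becomes the $i$-th normal argument of the left-hand side, $\tok{i,j}$
with $j\ge1$ becomes a proper subterm of it, and $\tok i$ becomes the $i$-th safe argument. So the same proof orients this rule, which
gives~(2).
\end{proof}

A TRS has \emph{nesting} at most $h$ if no right-hand side contains more than $h$ calls such that each lies in a normal argument of the
previous one.

\begin{theorem}\label{t:closed}
Let $k,h\ge1$, and define $D_0=k$ and $D_{p+1}=k+D_p^{\,h}$.
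\begin{enumerate}
\item Let $\RS$ be compatible with \POPPS, with at most $k$ normal positions per symbol and nesting at most $h$. Then the skeleton $\SK$ of
      Lemma~\ref{l:pop} satisfies $\deg_\SK(f)\le D_{\rk(f)}$ for all defined $f$.
\item For every $p$ there is an orthogonal TRS compatible with \POP, with these parameters and maximal rank $p$, whose runtime complexity is
      $\Theta(n^{D_p})$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We show by induction on $p=\rk(f)$ that $T_f$ and all $H_f^j$ are bounded by $O(n^{D_p})$ on arguments at most $n$. By Lemma~\ref{l:pop},
an unfolding is a path along which the multiset of arguments decreases. Each of these multisets has at most $k$ entries, all at most $n$. So
the path has $O(n^k)$ nodes.

For $p=0$ all weights are $O(1)$, apart from the summand $a_i-j$ of a route that stops at a normal token. A clause with this summand has no
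child $H^0_g$. Clauses for $H^{j'}_g$ with $j'\ge1$ have neither such a summand nor such a child. So the summand occurs at most once in an
unfolding, and the total weight is $O(n^k+n)=O(n^k)$.

For rank $p+1$, the induction hypothesis gives $H_g(a;b)\le\max b+O(1+(\max a)^{D_p})$ for all $g$ of lower rank. By structural induction,
normal arguments of calls have interpretation $O(n^{D_p^{h-1}})$. So every node has weight $O(n^{D_p^h})$, and the total weight is
$O(n^{k+D_p^h})$.

(2) Take symbols $\m f_p\succ\dots\succ\m f_0$, each with $k$ normal positions and one safe position. Abbreviate $\m f_j(t,\dots,t;0)$ by
$e_j(t)$. For $0\le j\le p$ and $1\le i\le k$ take the rules
\begin{align*}
 \m f_j(0,\dots,0;y)&\to y,\\
 \m f_j(x_1,\dots,x_{i-1},\ms(x_i),0,\dots,0;y)&\to B_j\bigl[\m f_j(x_1,\dots,x_{i-1},x_i,\dots,x_i;y)\bigr],
\end{align*}
where $B_0[z]=\ms(z)$ and $B_{j+1}[z]=\m f_j(e_j^{h-1}(x_1),\dots,e_j^{h-1}(x_1);z)$. This TRS is orthogonal and has nesting at most $h$. The first
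rule is oriented by clause~1 of \POP. The second is oriented by clause~2, followed by clause~3 for the recursive call.

On numerals, $\m f_j$ adds to its safe argument a number that depends only on its normal arguments. Started at $(n,\dots,n)$, the recursion runs
through all non-increasing $k$-tuples with entries at most $n$, in decreasing lexicographic order. Of these, $\Omega(n^k)$ have a first entry above
$n/2$. Hence $\m f_0$ adds $\Omega(n^k)$. If $\m f_j$ adds $\Omega(n^{D_j})$, then $B_{j+1}$ adds $\Omega(n^{D_j^h})$ at each of these tuples, so
$\m f_{j+1}$ adds $\Omega(n^{D_{j+1}})$. Each successor added takes a separate step with a rule for $\m f_0$. So the runtime complexity is
$\Omega(n^{D_p})$. The upper bound follows from~(1) and Theorem~\ref{t:main}.
\end{proof}

Theorems~\ref{t:main} and~\ref{t:closed} together imply the polynomial bounds of \cite{AM12,AM13} for \POP{} and \POPPS. By Lemma~\ref{l:pop}(2),
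the degree of each skeleton obtained there is attained within \POPPS. That degree is usually far below the closed form. In Example~\ref{ex:cube} we
have $D_2=38$, whereas $H_+(a;b)=a+b$, $H_\times(a,a';)=aa'$ and $\deg(\m{cube})=3$.

We turn to \SPOP~\cite{AEM15}. There, defined symbols are declared \emph{recursive} or \emph{compositional}, and equivalent symbols are of the same
kind. The \emph{depth of recursion} $\operatorname{rd}(f)$ is the largest number of recursive symbols in a strictly descending chain that starts at
$f$. A compatible rule has the following properties. Every call has a root that is equivalent to or below the root of the left-hand side, and its
normal arguments are equivalent to subterms of the normal arguments of the left-hand side. There is at most one recursive call, and none if the root
is compositional. The normal arguments of a recursive call decrease in the product order, up to a permutation.

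\begin{corollary}\label{c:spop}
A TRS compatible with \SPOP{} has a tiered skeleton with $\deg_\SK(f)\le\operatorname{rd}(f)$ for all defined $f$. The inequality can be strict.
\end{corollary}
\begin{proof}
Read off an anchoring as in Lemma~\ref{l:pop}. All normal arguments of calls are then normal tokens, and the sum of the arguments decreases at each
recursive call. On arguments at most $n$, an unfolding of $T_f$ therefore has $O(n)$ nodes if $f$ is recursive, and one node otherwise. All
non-recursive calls have arguments at most $n$. Induction on the rank gives $T_f(n,\dots,n)=O(n^{\operatorname{rd}(f)})$.

For strictness take the rules $\m f(\ms(x),y;)\to\m f(x,y;)$, $\m f(0,y;)\to\m g(y;)$ and $\m g(\ms(y);)\to\m g(y;)$ with $\m f\succ\m g$. Here
$\operatorname{rd}(\m f)=2$, but $\deg(\m f)=1$.
\end{proof}

Finally, the optimality in Theorem~\ref{t:main} cannot be strengthened from skeletons to individual systems.

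\begin{proposition}\label{p:undec}
It is undecidable whether an orthogonal TRS compatible with \POP{} has runtime complexity $O(n^2)$.
\end{proposition}
\begin{proof}
Take a deterministic two-counter machine. Represent its configurations by values $q(a,b)$, the halting ones by a constant $\m{halt}$, and let $c_0$ be
the initial configuration. Its transitions are given by orthogonal rules for a symbol $\m{step}$ with one safe argument, whose right-hand sides are
values. We include $\m{step}(;\m{halt})\to\m{halt}$. Add the rules for $\m f_0$ from the proof of Theorem~\ref{t:closed} with $k=2$, and
\begin{align*}
 \m{run}(0;)&\to c_0 & \m{test}(x;\m{halt})&\to x\\
 \m{run}(\ms(x);)&\to\m{step}(;\m{run}(x;)) & \m{main}(x;)&\to e_0\bigl(\m{test}(e_0(x);\m{run}(x;))\bigr).
\end{align*}
The system is orthogonal. It is compatible with \POP{} if $\m{main}$ is the largest symbol and $\m{run}\succ\m{step}$. If the machine halts, then
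$\m{main}(\ms^n(0);)$ takes $\Omega(n^4)$ steps. If it does not, the call of $\m{test}$ in the last rule is always stuck, and so is the outer call of
$\m f_0$. Every basic term of size $n$ then takes $O(n^2)$ steps.
\end{proof}

\section{Conclusion and Future Work}\label{s:concl}

For tiered systems, a termination order is not needed to obtain polynomial bounds. The skeleton determines whether the worst case is polynomial, and
if so of which degree, and both can be computed. The resulting criterion covers \POP, \POPPS{} and \SPOP, and it gives the tight bounds for the first
two that were asked for in~\cite{AM12}.

The algorithm has not been implemented, and we make no claim about its efficiency. The sets of profiles and the derived graphs can be large, so its
complexity deserves study. A second question concerns the measure. Like the theorem of Avanzini and Moser, our bounds are stated in the height of the
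normal arguments. Recursion into both subtrees of a binary tree is exponential in the height and receives degree $\infty$, although it may be linear in
the size. We do not know an equally exact analysis for size.

\end{document}
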